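\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fl}{\mathfrak{l}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\Fs}{\mathfrak{s}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\ot}{\otimes}
\newcommand{\rt}{\triangleright}
\newcommand{\lt}{\triangleleft}
\newcommand{\ve}{\varepsilon}
\newcommand{\acl}{\mathbin{{\blacktriangleright}\!{\vartriangleleft}}}
\newcommand{\sV}{{}^{\sigma}V_{\delta}}
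\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cotor}{Cotor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\title{A short proof of the van Est isomorphism\\ for Lie-Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Rangipour and S\"utl\"u expresses the periodic Hopf-cyclic cohomology of $R(\Fg_2)\acl U(\Fg_1)$, with stable anti-Yetter-Drinfeld coefficients, through the relative cohomology of the Lie algebra $\Fg_1\bowtie\Fg_2$. We prove it by resolving the coefficients. After a regrading, the two complexes have the same cocycles in degree zero, both are acyclic on cofree coefficients, and one Casimir element measures the failure of stability on both sides. A single double complex then compares them. The argument also computes the non-periodic groups and removes several hypotheses of the theorem.
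\end{abstract}

\section{Introduction}

Hopf-cyclic cohomology grew out of the transverse index problem for foliations. Its first major computation was a van Est isomorphism with Gelfand-Fuks cohomology, found in \cite{CM}. General coefficients, the stable anti-Yetter-Drinfeld (SAYD) modules, were added in \cite{HKRS1,HKRS2}. In \cite{MR}, bicrossed product decompositions were turned into a method of computation based on bicocyclic modules.

Rangipour and S\"utl\"u applied this method to matched pairs $(\Fg_1,\Fg_2)$ of finite dimensional Lie algebras in \cite{RS1,RS2,RS3}. Their results are collected in the thesis \cite{Su}, whose main theorem \cite[Theorem 5.3.13]{Su} is the isomorphism
\begin{equation}\label{main}
HP\big(R(\Fg_2)\acl U(\Fg_1),\sV\big)\cong\widetilde{HP}(\Fg_1\bowtie\Fg_2,\Fh,V).
\end{equation}
Here $\Fh$ is a Levi subalgebra of $\Fg_2$, and $V$ is a unimodular SAYD module over $\Fg_1\bowtie\Fg_2$ with locally finite action and locally conilpotent coaction.

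The proof in \cite{Su} has two stages. The first treats induced coefficients, for which the Lie algebra coaction vanishes \cite[Theorem 5.2.10]{Su}. It uses a bicocyclic module, the cyclic Eilenberg-Zilber theorem, the Connes-Moscovici computation for enveloping algebras, the vanishing of the Connes boundary on the Hochschild cohomology of commutative Hopf algebras, and equivariant forms of Poincar\'e duality and of the differentiation map. The second stage filters a general $V$ and identifies the $E_1$-terms of two spectral sequences. Topological and quantum analogues appear in \cite{RS4,KS}. We know of no other proof of \eqref{main}.

The proof below needs none of these steps, and it never evaluates the Connes boundary on a cochain. Regard both sides of \eqref{main} as functors of $V$. We would like to compare them on an injective resolution of $V$, as one compares two constructions of a derived functor. The obstacle is that injective coefficients need not be stable, so the differentials no longer square to zero. Their squares turn out to be $1-e^{c}$ and $-c$ for one central element $c$. Since $c$ kills $V$, it is null-homotopic on the resolution, and a system of higher homotopies cancels both errors.

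Several ideas are borrowed. The double complex argument is the classical one, as in \cite{vE}. The higher homotopies are those of Shamash and Eisenbud \cite{Sham,Eis}. Complexes of coefficients that are stable up to homotopy, and a description of Hopf-cyclic cohomology as an Ext between them, are due to Shapiro \cite{Shap}. The passage from $V$ to $\sV$ comes from \cite{RS1,RS3} and has an antecedent for finite groups in \cite{BGM}; we verify it directly. Apart from general facts on cyclic modules and Lie algebras, our proof of \eqref{main} quotes only the classical Theorem \ref{HM}. That theorem concerns $\Fg_2$ alone, involves no cyclic structure, and is an outside input in \cite{Su} as well.

Section \ref{prelim} sets up the two complexes. Section \ref{coeff} constructs the coefficients, computes their stability operator and provides resolutions. Section \ref{cohom} proves \eqref{main} and derives the induced case.

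\section{Preliminaries}\label{prelim}

This section fixes the notation and states the results we quote. We work over $\Cb$. Lie algebras are finite dimensional, and repeated indices are summed. Unless stated otherwise, modules are right modules and comodules are left comodules.

\subsection{Lie-Hopf algebras}

A matched pair is a Lie algebra $\Fg=\Fg_1\bowtie\Fg_2$ that is the vector space direct sum of two subalgebras. Put $N=\dim\Fg_1$. Choose bases $\{X_i\}$ of $\Fg_1$ and $\{\xi_a\}$ of $\Fg_2$. Their union is denoted by $\{e_\alpha\}$, and the dual basis of $\Fg^*$ by $\{e^\alpha\}=\{\theta^i\}\cup\{\eta^a\}$. The $\theta^i$ span the annihilator $\Fg_2^\perp$.

Let $U,U_1,U_2$ be the enveloping algebras of $\Fg,\Fg_1,\Fg_2$, with typical elements $w,x,y$. They are cocommutative, so we may omit Sweedler indices: \emph{a letter from $U$ repeated in a term stands for the successive factors of its coproduct, and the counit is applied to a letter that is absent.} For instance, the adjoint action is $g^w=S(w)gw$ for $g,w\in U$. By the PBW theorem, multiplication $U_1\ot U_2\to U$ is an isomorphism of coalgebras. Let $\pi_1,\pi_2$ be the resulting coalgebra projections, and put $w_k=\pi_k(w)$. Then
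\[
w=w_1w_2,\qquad y\rt x:=(yx)_1,\qquad y\lt x:=(yx)_2 .
\]

Let $R(\Fg_2)\subseteq U_2^*$ be the Hopf algebra of matrix coefficients of finite dimensional $\Fg_2$-modules. It carries the actions $(f\cdot y)(y')=f(yy')$ and $(x\rt f)(y)=f(y\lt x)$. Let $\Fc\subseteq R(\Fg_2)$ be a $U_1$-stable Hopf subalgebra. We call a $\Fg_2$-module $Y$ \emph{rational} if the map $y\mapsto vy$ lies in $\Fc\ot Y$ for every $v\in Y$. These modules are the $\Fc$-comodules. For rational $Y$, the map
\begin{equation}\label{untwist}
Y\ot\Fc\longrightarrow\Fc\ot Y,\qquad v\ot f\longmapsto\big(y\mapsto f(y)\,vy\big),
\end{equation}
is bijective, with inverse given by the antipode. It carries the diagonal action to the action on $\Fc$ alone.

\begin{definition}
Let $\Fh\subseteq\Fg_2$ be a subalgebra. The pair $(\Fc,\Fh)$ is \emph{admissible} if the adjoint $\Fg_2$-module $\Fg$ is rational, all rational modules are semisimple over $\Fh$, and $H^n(\Fg_2,\Fh,\Fc)=0$ for $n>0$.
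\end{definition}

\begin{theorem}[\cite{HM,Ho74}]\label{HM}
If $\Fh$ is a Levi subalgebra of $\Fg_2$, then
$\Cotor^\bullet_{R(\Fg_2)}(\Cb,Y)\cong H^\bullet(\Fg_2,\Fh,Y)$ for every locally finite $\Fg_2$-module $Y$.
\end{theorem}

In \cite{Ho74} the right side appears as the invariant part of the cohomology of the radical, which is the same by \cite{HS}. Taking $Y=R(\Fg_2)$ shows that $(R(\Fg_2),\Fh)$ is admissible. This is the pair needed for \eqref{main}. For a matched pair $(G_1,G_2)$ of connected complex Lie groups or affine algebraic groups, \cite{Su} also considers the representative or polynomial functions on $G_2$, with $\Fh$ a reductive complement to a nucleus or to the unipotent radical. These pairs are admissible by the corresponding theorems in \cite{HM,Ho61}.

From now on $(\Fc,\Fh)$ is admissible. As $U_1\cong U/U\Fg_2$ is rational, there is a right $\Fc$-coaction on $U_1$ with $x^{\langle0\rangle}x^{\langle1\rangle}(y)=y\rt x$. The Lie-Hopf algebra $\Hc=\Fc\acl U_1$ is the bicrossed product \cite{Maj}: the space $\Fc\ot U_1$ with
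\[
xf=(x\rt f)x,\qquad \Delta(fx)=f_{(1)}x^{\langle0\rangle}\ot f_{(2)}x^{\langle1\rangle}x .
\]
We view $fx$ as the map $y\mapsto f(y)x$ from $U_2$ to $U_1$. Then, for $h\in\Hc$,
\begin{equation}\label{pointwise}
(fx\,h)(y)=f(y)\,x\,h(y\lt x),\qquad \Delta(fx)(y,y')=f(yy')\,(y'\rt x)\ot x .
\end{equation}
Define the matrix $\Phi=(f^j_i)$ over $\Fc$ by $y\rt X_i=f^j_i(y)X_j$. The element $\sigma=\det\Phi$ is group-like. The character $\delta$ of $\Hc$ is given by $\delta(f)=\ve(f)$ and $\delta(X)=\Tr(\ad_X|_{\Fg_1})$ for $X\in\Fg_1$.

\subsection{Hopf-cyclic complex}

An $\Hc$-module $M$ with a coaction $\nabla(m)=m_{(-1)}\ot m_{(0)}$ is \emph{anti-Yetter-Drinfeld} (AYD) if $\nabla(mh)=S(h_{(3)})m_{(-1)}h_{(1)}\ot m_{(0)}h_{(2)}$. Equivalently,
\begin{equation}\label{AYD}
S^2(h_{(2)})\,\nabla(mh_{(1)})=\nabla(m)\,\Delta(h),
\end{equation}
where left multiplication is on the first factor. Put $\varsigma(m)=m_{(0)}m_{(-1)}$. The module is \emph{stable} if $\varsigma=1$.

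For every AYD module, the spaces $M\ot\Hc^{\ot n}$ form a paracocyclic module with $\tau^{n+1}=\varsigma\ot1$ \cite[Theorem 2.1 and its proof]{HKRS2}. Hence, by \cite{GJ}, the normalized cochains $C^n(M)=M\ot(\ker\ve)^{\ot n}$ carry operators $b$ and $B$, natural in $M$ and of degrees $1$ and $-1$, with
\begin{equation}\label{para}
b^2=B^2=0,\qquad bB+Bb=(1-\varsigma)\ot1 .
\end{equation}
The complex $(C(M),b)$ is the cobar complex of $M$, and it computes $\Cotor_\Hc(\Cb,M)$. Its $0$-cocycles are the $m$ with $\nabla m=1\ot m$, and it has no higher cohomology when $M$ is a cofree comodule.

Let $u$ be a variable of degree $2$. For stable $M$, the cyclic cohomology $HC^\bullet(\Hc,M)$ is the cohomology of $(C(M)[u],b+uB)$. Inverting $u$ gives the periodic cohomology $HP^\bullet(\Hc,M)$.

\subsection{Perturbed Koszul complex}

Let $D=U(\Fg^*\rtimes\Fg)$, where $\Fg^*$ is abelian and $[Z,\theta]=\theta([\,\cdot\,,Z])$ for $Z\in\Fg$ and $\theta\in\Fg^*$. The Casimir element
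\[
c=e_\alpha e^\alpha\in D
\]
is central. Indeed, it is $\Fg$-invariant, and it commutes with $\theta$ because the tensor $[e_\alpha,\theta]\ot e^\alpha=\theta([\,\cdot\,,\cdot\,])$ is skew.

An AYD module over $\Fg$ in the sense of \cite{RS2,Su} is a $D$-module $V$, the Lie algebra coaction being $v\mapsto e_\alpha\ot ve^\alpha$. The coaction is \emph{locally conilpotent} if $\Fg^*$ acts locally nilpotently, and $V$ is \emph{unimodular stable} if $Vc=0$.

Write $\iota_\alpha$ for contraction with $e_\alpha$. On $\bigwedge\Fg^*\ot V$ we have the Chevalley-Eilenberg and Koszul differentials
\[
d_{\rm CE}(\omega\ot v)=d_{\rm dR}\omega\ot v-e^\alpha\wedge\omega\ot ve_\alpha,\qquad
d_{\rm K}(\omega\ot v)=\iota_\alpha\omega\ot ve^\alpha .
\]
By Cartan's formula their anticommutator sends $\omega\ot v$ to
\[
[e_\alpha,e^\beta]\wedge\iota_\beta\omega\ot ve^\alpha+e^\alpha\wedge\iota_\beta\omega\ot v[e_\alpha,e^\beta]-\omega\ot vc .
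\]
The first two terms cancel, by the skew-symmetry just noted. Thus
\begin{equation}\label{curv}
(d_{\rm CE}+d_{\rm K})^2=-1\ot c .
\end{equation}
The operator $d_{\rm K}$ is $\Fg$-equivariant and anticommutes with contractions. So both differentials preserve the space of relative cochains $W(V)=(\bigwedge(\Fg/\Fh)^*\ot V)^\Fh$. When $Vc=0$, the $\mathbb Z/2$-graded cohomology of $(W(V),d_{\rm CE}+d_{\rm K})$ is denoted by $\widetilde{HP}^\bullet(\Fg,\Fh,V)$.

\section{Hopf-cyclic coefficients}\label{coeff}

Let $\Ac$ be the abelian category of $D$-modules on which $\Fg^*$ acts locally nilpotently and $\Fg_2$ acts rationally. No stability is imposed. In this section we turn the objects of $\Ac$ into AYD modules over $\Hc$, show that $\varsigma=e^c$ on them, and construct enough injectives.

\subsection{AYD modules over Lie-Hopf algebras}

Let $r=e_\alpha\ot e^\alpha\in U\ot D$. For $V\in\Ac$, the finite sum
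\[
\lambda(v)=(1\ot v)\exp(r)\in U\ot V
\]
defines a $U$-coaction, since the $e_\alpha$ are primitive and the $e^\alpha$ commute. We identify $U$ with $\Sym\Fg$, as a coalgebra and as an adjoint module, by symmetrization. The linear part of $\lambda(v)$ is then $e_\alpha\ot ve^\alpha$, so a map is $U$-colinear exactly when it is $\Fg^*$-linear.

We abbreviate $\lambda(v)$ to $g\ot v$, with our usual convention for the letter $g\in U$. As $r$ commutes with $Z\ot1+1\ot Z$ for all $Z\in\Fg$, we have $\lambda(vw)=g^w\ot vw$. Define
\begin{equation}\label{structure}
v\cdot fx=f(g_2)\,vx,\qquad \rho(v)(y)=(\pi_1\ot1)\lambda(vy)=(g^y)_1\ot vy .
\end{equation}
By rationality, $\rho(v)\in\Hc\ot V$. Let $\sV$ be the space $V$ with the action $(v,h)\mapsto v\cdot h_{(1)}\delta(h_{(2)})$ and the coaction $\nabla=\sigma\rho$.

\begin{proposition}\label{isAYD}
For every $V\in\Ac$, $\sV$ is an AYD module over $\Hc$.
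\end{proposition}

\begin{proof}
Applying $\pi_1$ and $\pi_2$ to $xg^x=gx$ and $yg^y=gy$ gives
\begin{align*}
&\text{(a)}\quad (g^x)_2=g_2\lt x, &&\text{(b)}\quad y\rt(g^y)_1=g_1,\\
&\text{(c)}\quad \big(y\lt(g^y)_1\big)(g^y)_2=g_2y, &&\text{(d)}\quad x\,(g^x)_1=g_1(g_2\rt x).
\end{align*}
By (a), $(v\cdot x)\cdot f=v\cdot(x\rt f)x$, so the actions of $\Fc$ and $U_1$ in \eqref{structure} combine to an action of $\Hc$. The map $\rho$ is counital. By \eqref{pointwise}, its coassociativity at $(y,y')$ reads
\[
\big(y'\rt(g^{yy'})_1\big)\ot(g^{yy'})_1\ot vyy'=(g^y)_1\ot(g^{yy'})_1\ot vyy',
\]
which holds by (b). Next we claim that
\begin{equation}\label{YD}
h_{(2)}\,\rho(v\cdot h_{(1)})=\rho(v)\,\Delta(h).
\end{equation}
This condition is multiplicative in $h$. For $h=f$ and $h=x$, evaluated at $y$, it reads
\begin{align*}
f(g_2y)\,(g^y)_1\ot vy&=f\big((y\lt(g^y)_1)(g^y)_2\big)\,(g^y)_1\ot vy,\\
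x\,(g^{yx})_1\ot vyx&=(g^y)_1\big((g^y)_2\rt x\big)\ot vyx .
\end{align*}
These hold by (c) and (d).

The condition \eqref{AYD} for $\sV$ follows from \eqref{YD} and the identity
\begin{equation}\label{MPI}
\delta(h_{(1)})S^2(h_{(2)})=\sigma h_{(1)}\delta(h_{(2)})\sigma^{-1},
\end{equation}
which we now check. Both sides are algebra maps, and they agree on $\Fc$. From $\Delta X_i=X_j\ot f^j_i+1\ot X_i$ we get $S(X_i)=-X_jS(f^j_i)$, and so $S^2(X_i)=X_i-t_i$ with $t_i=S(f^k_j)(X_k\rt f^j_i)$. Expanding $\pi_1(y[X_i,X])$ for $X\in\Fg_1$ gives
\[
\Phi[X_i,X]=[\Phi X_i,\Phi X]+(X_i\rt\Phi)X-(X\rt\Phi)X_i .
\]
Apply $\Phi^{-1}$ and take the trace in $X$. By the formula for the derivative of a determinant,
\[
\delta(X_i)=\delta(X_j)f^j_i+\sigma^{-1}(X_i\rt\sigma)-t_i .
\]
Since $\sigma X_i\sigma^{-1}=X_i-\sigma^{-1}(X_i\rt\sigma)$, this is \eqref{MPI} for $h=X_i$.
\end{proof}

\begin{remark}
In \eqref{structure} the Lie algebra coaction is exponentiated first and then projected to $U_1$ and $U_2$. The two orders are not distinguished in \cite[\S4.2]{Su}, but the opposite one need not give an $\Hc$-module. For the Schwarzian pair $s\ell(2)=\langle X,Y\rangle\bowtie\langle Z\rangle$ of \cite{Su}, it would make $\delta_1$ act as $\theta^Z$. This commutes with $X$, whereas $[X,\delta_1]=\frac12\delta_1^2$ in $\Hc$, and $(\theta^Z)^2\neq0$ on $\Sym\Fg^*/(\Fg^*)^3$.
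\end{remark}

\subsection{Stability}

Consider the algebra automorphisms $\tilde x=\delta(x)x$ of $U_1$ and $\tilde y=\sigma(y)y$ of $U_2$. The functional $[X_i,\theta^i]=\theta^i([\,\cdot\,,X_i])$ equals $\delta$ on $\Fg_1$ and $\sigma$ on $\Fg_2$. Therefore
\begin{equation}\label{order}
c=\theta^i\tilde X_i+\tilde\xi_a\eta^a .
\end{equation}

\begin{proposition}\label{stab}
On every $V\in\Ac$ the element $c$ acts locally nilpotently, and the operator $\varsigma$ of $\sV$ equals $e^c$. In particular, $\sV$ is stable if and only if $Vc=0$.
\end{proposition}

\begin{proof}
Define a linear map $\mu:U\ot\Sym\Fg^*\to D$ by $\mu(xy\ot p)=\tilde y\,p\,\tilde x$. Write $vy=\sum_k f_k(y)v_k$ and $\exp(r)=\sum xy\ot p$. By \eqref{structure},
\[
\varsigma(v)=\sum(\sigma f_k)(y)\,v_k\,p\,\tilde x=\sum v\,\tilde y\,p\,\tilde x=\sum_{n\geq0}\frac1{n!}\,v\,\mu(r^n).
\]
Almost all terms vanish, because the finitely many $v_k$ are killed by a power of $\Fg^*$. It remains to show that $\mu(r^n)=c^n$.

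Write $r^n=\sum w\ot p$ with $w=xy$. Since $c$ is central, it can be inserted between $p$ and $\tilde x$. By \eqref{order},
\[
c\,\mu(r^n)=\sum\tilde y\,p\,c\,\tilde x
=\mu\Big(\sum X_iw\ot p\theta^i+w\xi_a\ot p\eta^a+w\ot[p,\xi_a]\eta^a\Big).
\]
As $r^n$ commutes with $\xi_a\ot1+1\ot\xi_a$, the last two terms add up to $\sum\xi_aw\ot p\eta^a$. Hence $c\,\mu(r^n)=\mu(r^{n+1})$.
\end{proof}

\subsection{Cofree coefficients}

For a vector space $E$, let $U$ act on $\Hom(U,E)$ by $(\varphi w)(w')=\varphi(ww')$, and let $J$ be the largest rational $\Fg_2$-submodule. It is a $\Fg$-submodule, since $J\Fg$ is a quotient of the rational module $J\ot\Fg$. With $E'=\Hom(U_1,E)$, the PBW theorem gives $\Hom(U,E)=\Hom(U_2,E')$. Hence $J=\Fc\ot E'$ as a $\Fg_2$-module. Put
\[
I(E)=U\ot J=\Sym\Fg\ot\Fc\ot E' .
\]
Let $\Fg$ act diagonally on $U\ot J$, by the adjoint action on $U$, and let $\Fg^*$ act on $\Sym\Fg$ by partial derivatives. Then $I(E)\in\Ac$, and Taylor's formula says that its coaction $\lambda$ is $\Delta\ot1$. We call the modules $I(E)$ \emph{cofree}.

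\begin{lemma}\label{cofree}
Cofree modules are injective in $\Ac$, and every $V\in\Ac$ embeds in one.
\end{lemma}

\begin{proof}
The $U$-colinear maps $V\to U\ot J$ are the maps $(1\ot\psi)\lambda$ with $\psi:V\to J$ linear. Such a map is $\Fg$-linear exactly when $\psi$ is, because $\lambda$ and $\ve\ot1$ are $\Fg$-linear. Since $V$ is rational,
\[
\Hom_\Ac(V,I(E))=\Hom_\Fg(V,J)=\Hom_\Fg(V,\Hom(U,E))=\Hom(V,E).
\]
This is exact in $V$. For $E=V$, the identity corresponds to an embedding $V\to I(V)$.
\end{proof}

\section{Hopf-cyclic cohomology}\label{cohom}

In this section we show that three properties determine a cyclic theory on $\Ac$. We check them for the Hopf-cyclic complex and for the perturbed Koszul complex, and the van Est isomorphism follows.

\subsection{A comparison lemma}

For $V\in\Ac$ put
\[
\Gamma(V)=\{v\in V\mid v\,\Fg_2^\perp=0\ \text{ and }\ v\tilde\xi=0\text{ for all }\xi\in\Fg_2\}.
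\]

\begin{definition}
A \emph{model} is a sequence of exact linear functors $K^n$, $n\geq0$, from $\Ac$ to vector spaces, with natural maps $d_i:K^n\to K^{n+1-2i}$, $i\geq0$, such that
\begin{enumerate}
\item[(M1)] the operator $d=\sum u^id_i$ on $K(V)[u]$ satisfies $d^2=-uK(c)$;
\item[(M2)] $H^0(K(V),d_0)$ is naturally isomorphic to $\Gamma(V)$;
\item[(M3)] $H^n(K(I),d_0)=0$ for $n>0$ and $I$ cofree.
\end{enumerate}
\end{definition}

\begin{lemma}\label{compare}
If $V\in\Ac$ and $Vc=0$, then the graded $\Cb[u]$-module $H^\bullet(K(V)[u],d)$ is the same, up to isomorphism, for all models $K$.
\end{lemma}

\begin{proof}
By Lemma \ref{cofree}, $V$ has an injective resolution $(I^\bullet,s_0)$ by cofree modules. We first construct $D$-linear operators $s_k$ on $I$, of degree $1-2k$, such that $s=\sum u^ks_k$ satisfies
\[
s^2=uc .
\]
The chain map $c$ lifts the zero map of $V$, so $c=s_0s_1+s_1s_0$ for some $s_1$. Let $k\geq2$, and suppose that $s'=\sum_{i<k}u^is_i$ satisfies $s'^2\equiv uc+u^ko$ modulo $u^{k+1}$. Since $s'$ commutes with $s'^2$ and with $c$, the operator $o$ commutes with $s_0$. Its class lies in $\Ext_\Ac^{2-2k}(V,V)$, which vanishes because the degree is negative. So $o=-(s_0s_k+s_ks_0)$ for some $s_k$, and the induction continues.

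Now let $K$ be a model. Give $T=\bigoplus_{p,q}K^p(I^q)[u]$ the operator $d+(-1)^pK^p(s)$. By naturality and (M1), its square is $-uK(c)+uK(c)=0$. By (M2) we have inclusions
\begin{equation}\label{zigzag}
\big(K(V)[u],d\big)\longrightarrow T\longleftarrow\big(\Gamma(I)[u],s\big).
\end{equation}
They are chain maps, since for $i\geq1$ the maps $s_i$ vanish on $I^0$ and the maps $d_i$ vanish on $K^0$.

Modulo $u$, these are the two augmentations of the first quadrant double complex $K^p(I^q)$. The left one is a quasi-isomorphism because each $K^p$ is exact, and the right one by (M3). Hence $u$ acts bijectively on the cohomology of the cone of either map in \eqref{zigzag}. That cohomology is bounded below, so it vanishes. Thus $H^\bullet(K(V)[u],d)\cong H^\bullet(\Gamma(I)[u],s)$, and the latter does not involve $K$.
\end{proof}

\subsection{The two models}

By Proposition \ref{stab}, the power series $t=c/(e^c-1)=1-c/2+\cdots$ defines a natural endomorphism of every $V\in\Ac$. It is the identity when $Vc=0$.

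\begin{proposition}\label{hopfmodel}
The functors $C^n(\sV)$, with $d=b+u\,(t\ot1)B$, form a model.
\end{proposition}

\begin{proof}
The functors are exact, and $b$ and $B$ are defined by Proposition \ref{isAYD}. By \eqref{para} and Proposition \ref{stab}, $d^2=u\,t(1-e^c)\ot1=-uc\ot1$. This is (M1).

We have $\nabla(v)(y)=(\pi_1\ot1)\lambda(v\tilde y)$. So $\nabla v=1\ot v$ if and only if $v\tilde y=\ve(y)v$ for all $y$ and $(\pi_1\ot1)\lambda(v)=1\ot v$. Since $g=g_1g_2$, the last condition means that $\lambda(v)\in U_2\ot V$. This forces the linear part $e_\alpha\ot ve^\alpha$ into $\Fg_2\ot V$, that is, $v\,\Fg_2^\perp=0$. Conversely, if $v\,\Fg_2^\perp=0$, then only the $\xi_a$ occur in $\lambda(v)$. This proves (M2).

For $I=U\ot\Fc\ot E'$, consider the $\Hc$-colinear map
\[
(1\ot\pi_2\ot\ve\ot1)\nabla:{}^\sigma I_\delta\longrightarrow\Hc\ot(U_2\ot E').
\]
It sends $w\ot f\ot e$ to the map $y\mapsto\sigma(y)f(y)\,(w^y)_1\ot(w^y)_2\ot e$. So it is the composite of \eqref{untwist} for $Y=U$, multiplication by $\sigma$, and the isomorphism $U\cong U_1\ot U_2$. Hence ${}^\sigma I_\delta$ is a cofree $\Hc$-comodule, and (M3) holds.
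\end{proof}

For the second model, choose an $\Fh$-invariant complement $\Fm$ of $\Fg_2$ in $\Fg$. The splitting $\Fg^*=\Fg_2^\perp\oplus\Fm^\perp$ decomposes $W(V)$ into the spaces
\[
W^{p,q}(V)=\Big({\textstyle\bigwedge^q}(\Fg_2/\Fh)^*\ot{\textstyle\bigwedge^p}\Fg_2^\perp\ot V\Big)^\Fh .
\]
Since $\Fg_2$ is a subalgebra, $d_{\rm CE}$ has components of bidegrees $(0,1)$, $(1,0)$ and $(2,-1)$ only. The first is the Chevalley-Eilenberg differential $\partial$ of the pair $(\Fg_2,\Fh)$ with coefficients in $\bigwedge^p\Fg_2^\perp\ot V$. The operator $d_{\rm K}$ has components of bidegrees $(-1,0)$ and $(0,-1)$. Up to sign, the first is induced by the $\Fg_2$-linear operator $\kappa=\iota(X_i)\ot\theta^i$ on $\bigwedge\Fg_2^\perp\ot V$.

We give $W^{p,q}$ the new degree
\begin{equation}\label{degree}
n=(N-p)+q\geq0 .
\end{equation}
Then $d_{\rm CE}+d_{\rm K}=d_0+d_1+d_2$, where $d_i$ has degree $1-2i$ and $d_0=\partial\pm\kappa$.

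\begin{proposition}\label{liemodel}
The functor $W$, with the grading \eqref{degree} and $d=d_0+ud_1+u^2d_2$, is a model.
\end{proposition}

\begin{proof}
Taking $\Fh$-invariants is exact on rational modules, so $W$ is exact. Separating \eqref{curv} by degree gives (M1).

A cochain of degree zero has the form $\varpi\ot v$, where $\varpi$ spans $\bigwedge^N\Fg_2^\perp$. It is killed by $\kappa$ exactly when $v\,\Fg_2^\perp=0$. The trace of $\ad_\xi$ on $\Fg/\Fg_2$ is $\sigma(\xi)$, so $\varpi\ot v$ is $\Fg_2$-invariant exactly when $v\tilde\xi=0$ for all $\xi\in\Fg_2$. This is (M2).

Let $I=\Sym\Fg\ot\Fc\ot E'$. The complex $(\bigwedge^{N-\bullet}\Fg_2^\perp\ot\Sym\Fg,\kappa)$ is the polynomial de Rham complex in the variables $X_1,\dots,X_N$ with coefficients in $\Sym\Fg_2$. By the Poincar\'e lemma it resolves the rational module $Y=\bigwedge^N\Fg_2^\perp\ot\Sym\Fg_2$. Therefore
\[
H^n(W(I),d_0)=H^n(\Fg_2,\Fh,Y\ot\Fc\ot E').
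\]
By \eqref{untwist}, the coefficient module on the right is a direct sum of copies of $\Fc$. So (M3) follows from admissibility.
\end{proof}

\subsection{The van Est isomorphism}

\begin{theorem}\label{vanEst}
Let $\Fg=\Fg_1\bowtie\Fg_2$, and let $(\Fc,\Fh)$ be admissible; for instance, let $\Fc=R(\Fg_2)$ and let $\Fh$ be any Levi subalgebra of $\Fg_2$. Let $V$ be a unimodular SAYD module over $\Fg$ with locally conilpotent coaction and rational $\Fg_2$-action. Then $\sV$ is a SAYD module over $\Fc\acl U(\Fg_1)$, and
\begin{align*}
HC^n\big(\Fc\acl U(\Fg_1),\sV\big)&\cong H^n\big(W(V)[u],\,d_0+ud_1+u^2d_2\big),\\
HP^n\big(\Fc\acl U(\Fg_1),\sV\big)&\cong\widetilde{HP}^{\,n+\dim\Fg_1}(\Fg,\Fh,V).
\end{align*}
\end{theorem}

\begin{proof}
The module $\sV$ is SAYD by Propositions \ref{isAYD} and \ref{stab}. Apply Lemma \ref{compare} to the models of Propositions \ref{hopfmodel} and \ref{liemodel}. Since $t=1$ on $V$, this gives the first isomorphism, compatibly with $u$. Inverting $u$ gives the second, because the degree \eqref{degree} has the parity of $p+q+N$.
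\end{proof}

For $\Fc=R(\Fg_2)$, rational means locally finite, so we have proved \eqref{main}. Four hypotheses of \cite[Theorem 5.3.13]{Su} were not needed: that $\Fh$ is $\Fg_1$-invariant, that $\Fh$ acts on $\Fg_1$ by derivations, that $\Fg_1$ acts locally finitely, and that $\sV$ is stable.

\subsection{Induced coefficients}

If $\Fg^*$ acts on $V$ by zero, then $d_{\rm K}=0$, and Theorem \ref{vanEst} reads
\begin{equation}\label{induced}
HP^n\big(\Fc\acl U(\Fg_1),\sV\big)\cong\bigoplus_{i\equiv n+N\ (\mathrm{mod}\ 2)}H^i(\Fg,\Fh,V).
\end{equation}
This covers the Hopf algebras attached in \cite{Su} to Lie algebras, Lie groups and algebraic groups. The abstract statement \cite[Theorem 5.2.10]{Su} also allows a degenerate pairing with $U_2$, and we finish with that case.

Let $\Fc'$ be a commutative Hopf algebra forming a matched pair with $U_1$. Let $\phi:\Fc'\to R(\Fg_2)$ be a Hopf algebra map that respects the action of $U_1$ and the coaction on $U_1$. An induced module is an $\Fc'$-comodule $V$ with a compatible $\Fg_1$-action \cite[\S4.1]{Su}. Through $\phi$ it is a $\Fg$-module, and $\Fc'$ acts on $\sV$ by the counit. The hypotheses on $\Fh$ below are implied by the definition of an $\Fc'$-Levi decomposition in \cite[\S5.1]{Su}.

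\begin{corollary}
Let $\Fg_2=\Fh\ltimes\Fl$ with $\Fh$ semisimple and $H^\bullet(\Fg_2,\Fh,\Fc')=\Cb$. Then \eqref{induced} holds with $\Fc'$ in place of $\Fc$, for every induced module $V$.
\end{corollary}

\begin{proof}
If $\Fs\subseteq\Fg_2$ is semisimple and has a complementary ideal, then $H^\bullet(\Fg_2,Y)\cong H^\bullet(\Fs)\ot H^\bullet(\Fg_2,\Fs,Y)$ for locally finite $Y$ \cite{HS}. Take $Y=\Fc'$, and apply this both to $\Fh$ and to a Levi subalgebra $\Fs$. We find that $H^\bullet(\Fs)$ embeds in $H^\bullet(\Fh)$. Hence $\dim\Fs\leq\dim\Fh$, and $\Fh$ is itself a Levi subalgebra.

So \eqref{induced} holds for $R=R(\Fg_2)$. The Hopf algebra map $\phi\ot1$ from $\Hc'=\Fc'\acl U_1$ to $\Hc=R\acl U_1$ induces a map of Hopf-cyclic complexes, and it is enough to show that this is an isomorphism on $\Cotor$. After resolving $\sV$ by cofree $\Hc'$-comodules, this reduces to $\Cotor^\bullet_\Hc(\Cb,\Hc')=\Cb$.

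Regard $\Hc$ as a right $R$-comodule through the coalgebra map $1\ot\ve:\Hc\to R$. The bijection $fx\mapsto x^{\langle0\rangle}\ot fx^{\langle1\rangle}$ identifies it with the cofree comodule $U_1\ot R$. The same formula identifies $\Hc'$ with $U_1\ot\Fc'$, which shows that the canonical map $\Hc'\to\Hc\,\square_R\,\Fc'$ is bijective. Shapiro's lemma for coinduced comodules and Theorem \ref{HM} now give
\[
\Cotor^\bullet_\Hc(\Cb,\Hc')=\Cotor^\bullet_R(\Cb,\Fc')=H^\bullet(\Fg_2,\Fh,\Fc')=\Cb.\qedhere
\]
\end{proof}

\begin{remark}
Our statement differs from \cite[Theorem 5.2.10]{Su} in two respects.

First, the shift by $N$ is not displayed there, but it is needed. For $\Fg=\Cb^3\rtimes s\ell(3)$ with $\Fg_1=V=\Cb^3$ and $\Fg_2=\Fh=s\ell(3)$, the Lie algebra cohomology is a single line in degree $1$, while the Hopf-cyclic class is even.

Second, that theorem names a map of bicomplexes $\mathcal V$, which evaluates cochains on $\Fl$. We use \eqref{zigzag} instead, and $\mathcal V$ need not be a chain map under the hypotheses stated there. Let $\Fg_2$ be a maximal parabolic subalgebra of $\Fg=s\ell(3)$, let $\Fg_1$ be the opposite nilradical, and take $V=\Fg$. Choose $\varphi\in V\ot R(\Fg_2)$ whose restriction to $\Fg_2$ is the projection $P$ onto $\Fh=s\ell(2)$ along $\Fl$. Then $\mathcal V\varphi=0$, but $\mathcal V$ sends the vertical coboundary of $\varphi$ to the nonzero $\Fh$-invariant form $(X,\xi)\mapsto\pm P(\xi\lt X)$ on $\Fg_1\times\Fl$.
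\end{remark}

\end{document}
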